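\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\GG}{\mathfrak G}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\NRP}{\mathbf{NRP}}

\begin{document}

\title[Regional proximality and the columns condition]{Regionally proximal equivalence relations and Rado's columns condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Gutman and Ye proved that, for a minimal action of any group $G$, the pairs $(x,y)$ such that $(x,y,\dots,y)$ is a dynamical cube form an equivalence relation. We replace the Host--Kra cube group by an arbitrary subgroup $H\le G^{n+1}$ containing the diagonal, and determine for every countable $G$ exactly which $H$ have this property. Apart from a degenerate case, the answer is a form of Rado's columns condition, and this condition is sufficient for all groups. In particular, the relation attached to a nondegenerate system of linear equations is an equivalence relation on all minimal $\Z$-systems if and only if the system is partition regular. Cubes correspond to Folkman's system. Our condition involves a closure operation. It can be omitted for abelian and for polycyclic groups, and we construct a two-step nilpotent group for which it cannot.
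\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}

The maximal equicontinuous factor of a minimal system $(G,X)$ is obtained by collapsing the regionally proximal pairs \cite{EG}. These pairs already form an equivalence relation when $G$ is abelian \cite{V}, but not in general \cite{Mc}. Host, Kra and Maass \cite{HKM} defined higher order versions and showed that they are equivalence relations for minimal distal $\Z$-systems. Shao and Ye \cite{SY} extended this to all minimal abelian actions.

Glasner, Gutman and Ye \cite{GGY} found a version which works for every group. The dynamical cubes are obtained by applying the Host--Kra cube group to the constant configurations and taking the closure. A pair $(x,y)$ belongs to $\NRP^{[d]}(X)$ when $(x,y,\dots,y)$ is a cube of dimension $d+1$. Their main theorem \cite[Theorem 3.8]{GGY} states that $\NRP^{[d]}(X)$ is an equivalence relation for every minimal system. More recently, \'Alvarez and Donoso \cite{AD} (for $\Z$) and \'Alvarez \cite{Al} (for abelian groups) described these relations algebraically by means of the universal minimal system. For directional cubes of commuting transformations, transitivity was proved in the distal case in \cite{DS,CDM}.

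The definition makes sense for any subgroup $H\le G^{\{0,\dots,n\}}$ containing the diagonal. We call such a subgroup a \emph{pattern}, and write $\RR_H(X)$ for the resulting relation. In this article we determine the patterns for which the theorem of Glasner, Gutman and Ye holds.

The answer comes from Ramsey theory. Rado's columns condition \cite{R}, which characterizes partition regular systems of linear equations, can be stated for patterns in any group; see \cite{De,BJM} for commutative versions. We prove that this condition, and even a \emph{weak columns condition}, makes $\RR_H(X)$ an equivalence relation for every minimal action of every group (Theorem \ref{thm:A}). The Host--Kra groups are a special case. Conversely, let $G$ be countable, and exclude a degenerate case in which $\RR_H(X)$ has finite classes. If the weak columns condition fails, then $\RR_H(X)$ is not transitive for some minimal system (Theorem \ref{thm:B}).

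For a homeomorphism $T$ and an integer matrix $A$, the relation consists of the pairs $(x,y)$ such that, for all neighborhoods $U\ni x$ and $V\ni y$,
\[
U\cap T^{-f_1}V\cap\dots\cap T^{-f_n}V\ne\emptyset\quad\text{for some $f\in\Z^n$ with }Af=0 .
\]
If no variable is forced to vanish, this is an equivalence relation on all minimal systems exactly when $Af=0$ is partition regular (Corollary \ref{cor:matrix}). Thus it is one for the Brauer configurations $(b,a,a+b,\dots,a+kb)$, and it need not be one for the progressions $(b,2b,\dots,kb)$, $k\ge2$.

It is natural to expect that the weak columns condition can always be replaced by the ordinary one. This is true for abelian groups, for polycyclic groups, and for patterns of finite complexity in finitely generated groups, but it is false in general (Theorem \ref{thm:C}).

Our starting point is the idempotent argument of Ellis and Glasner, as used in \cite{Gl} and \cite[Proposition 4.6]{GGY}. The idea of studying cubes through the group of the universal minimal system appears in \cite{AD}. The normalization step in Lemmas \ref{lem:distal} and \ref{lem:one} is the usual one from the theory of simplicial groups, and plays the role of the doubling argument of \cite[Section 6]{GGY}. The systems of Section \ref{sec:converse} are obtained by splitting an orbit, as in the construction of Sturmian systems. The proofs of Theorems \ref{thm:A} and \ref{thm:B} do not rely on the results of \cite{GGY}.

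\subsection{Structure of the paper}

Notation is fixed in Section \ref{sec:prelim}, and the results are stated in Section \ref{sec:patterns}. Section \ref{sec:group} attaches a group to each pattern. Sections \ref{sec:equiv} and \ref{sec:weak} show that the columns condition and its weak form are sufficient. Section \ref{sec:order} bounds the order of the quotient. Section \ref{sec:converse} proves necessity, and Section \ref{sec:compare} compares the two conditions. Some questions are collected in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The underlying system}

A \textbf{system} $(G,X)$ is an action of a group $G$, with unit $e$, by homeomorphisms of a compact Hausdorff space. The relations we study do not depend on a topology on $G$, so we take $G$ discrete. The proximal relation is denoted by $\PP(X)$. A set $B\subset G$ is \textbf{syndetic} if $FB=G$ for some finite $F$. If $X$ is minimal, $x\in X$ and $V$ is open and nonempty, then $\{g: gx\in V\}$ is syndetic. We write $G_{(m)}$ for the $m$-th term of the lower central series, with $G_{(1)}=G$.

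\subsection{Configurations}

Let $J$ be a finite set. We write $x^J$ for the constant configuration with value $x$. For $S\subset J$ and $g\in G$, the element $[g]_S\in G^J$ equals $g$ on $S$ and $e$ elsewhere. The projection of $H\le G^J$ to $G^S$ is denoted by $H_S$. Products and actions of configurations are coordinatewise.

\subsection{The universal minimal system}

The semigroup $\beta G$ acts on every system, and $p\mapsto px$ is continuous. Throughout, $M$ is an arbitrary minimal left ideal of $\beta G$, $u\in M$ is an arbitrary idempotent, and $\GG=uM$. We use the following standard facts \cite{Au,El}.

\begin{enumerate}
\item $(G,M)$ is minimal, $\GG$ is a group with unit $u$, and $pv=p$ for every $p\in M$ and every idempotent $v\in M$.
\item A point of a system is minimal if and only if some idempotent of $M$ fixes it.
\item A pair $(x,y)$ is proximal if and only if $ux=uy$ for some choice of $M$ and $u$.
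\item Every compact right topological semigroup contains an idempotent.
\item Every idempotent of $\beta G$ lies in the closure of every finite index subgroup of $G$.
\item $G$ acts freely on $\beta G$.
\end{enumerate}

\section{Patterns and their regionally proximal relations}\label{sec:patterns}

\subsection{Patterns}

\begin{defn}
A \textbf{pattern} on $J$ is a subgroup $H\le G^J$ containing $g^J$ for all $g\in G$. Put
\[
C_H(X)=\overline{\{hx^J: h\in H,\ x\in X\}}.
\]
For a pattern on $I=\{0,1,\dots,n\}$, $n\ge1$, put
\[
\RR_H(X)=\{(x,y): (x,y,\dots,y)\in C_H(X)\}.
\]
\end{defn}

This relation is closed, $G$-invariant and reflexive. For distinct indices $i,j$ let
\[
K_j=\{h\in H: h_j=e\},\qquad N_{ij}=\{h_i: h\in K_j\}=\{h_ih_j^{-1}:h\in H\}.
\]
Then $N_{ij}=N_{ji}$ is a normal subgroup of $G$. We call $H$ \textbf{degenerate} if some $N_{i0}$ is finite. It has \textbf{finite complexity} if every $N_{ij}$ has finite index.

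\subsection{The columns condition}

For a pattern $H$ on $J$, let $H^\sharp$ be the set of $g\in G^J$ such that $g^{-1}H$ meets $B^J$ for every syndetic set $B$. Clearly $H\subset H^\sharp$ and $HH^\sharp=H^\sharp$.

\begin{defn}
A pattern $H$ on $I$ satisfies the \textbf{columns condition} if there are an ordered partition $S_1,\dots,S_r$ of $\{1,\dots,n\}$ and a finite index subgroup $G^0\le G$ such that, with $J_k=\{0\}\cup S_k\cup\dots\cup S_r$,
\[
[g]_{S_k}\in H_{J_k}\qquad(g\in G^0,\ 1\le k\le r).
\]
It satisfies the \textbf{weak columns condition} if this holds with $(H_{J_k})^\sharp$ in place of $H_{J_k}$.
\end{defn}

\begin{example}\label{ex:cube}
For normal subgroups $L_1,\dots,L_m$ of $G$, let $Q_G(L_1,\dots,L_m)$ be the pattern on $\{0,1\}^m$ generated by the diagonal and the elements $[g]_{\{\omega_k=1\}}$, $g\in L_k$. The origin plays the role of $0$. If every $L_k$ has finite index, the columns condition holds with
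\[
S_k=\{\omega:\omega_1=\dots=\omega_{k-1}=0,\ \omega_k=1\}.
\]
For $m=d+1$, the pattern $Q_G(G,\dots,G)$ is the Host--Kra cube group, and its relation is $\NRP^{[d]}(X)$. (The definition in \cite{GGY} uses the opposite vertex, which gives the inverse relation. Once symmetry is known, the two agree.) We also allow $d=0$.
\end{example}

\begin{example}\label{ex:matrix}
For an integer matrix $A$ with $n$ columns, let $H_A$ be generated by the diagonal and the elements $(e,g^{f_1},\dots,g^{f_n})$, where $g\in G$, $f\in\Z^n$ and $Af=0$. Schur's equation $f_1+f_2=f_3$ gives $\NRP^{[1]}$, and Folkman's system of finite sums gives $\NRP^{[d]}$.

Say that $A$ has the \textbf{columns property with constant $c\ge1$} if there is an ordered partition $S_1,\dots,S_r$ such that, for each $k$, some integer solution equals $c$ on $S_k$ and $0$ on all later blocks. By Rado's theorem \cite{R}, this holds for some $c$ if and only if $A$ is \textbf{partition regular}, that is, every finite coloring of the positive integers admits a monochromatic solution of $Af=0$.
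\end{example}

\subsection{The main results}

\begin{thm}\label{thm:A}
Let $G$ be any group, and let $H$ be a pattern satisfying the weak columns condition. For every minimal system $(G,X)$, the relation $\RR_H(X)$ is a closed $G$-invariant equivalence relation containing $\PP(X)$, and $X/\RR_H(X)$ is distal.
\end{thm}

\begin{thm}\label{thm:B}
Let $G$ be countable and let $H$ be a nondegenerate pattern. The following are equivalent.
\begin{enumerate}
\item $H$ satisfies the weak columns condition.
\item $\PP(X)\subset\RR_H(X)$ for every minimal $(G,X)$.
\item $\RR_H(X)$ is an equivalence relation for every minimal $(G,X)$.
\item $\RR_H(X)$ is transitive for every metrizable minimal $(G,X)$.
\end{enumerate}
For a degenerate pattern, {\rm(3)} always holds.
\end{thm}

\begin{thm}\label{thm:C}
The weak columns condition is equivalent to the columns condition if $G$ is abelian, if $G$ is virtually polycyclic, or if $G$ is finitely generated and $H$ has finite complexity. On the other hand, there is a nondegenerate pattern in a countable two-step nilpotent group which satisfies the weak columns condition but not the columns condition.
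\end{thm}

\begin{cor}\label{cor:matrix}
Let $A$ be an integer matrix such that no variable vanishes on all solutions of $Af=0$.
\begin{enumerate}
\item $\RR_{H_A}$ is an equivalence relation on all minimal $\Z$-systems if and only if $A$ is partition regular.
\item $\RR_{H_A}$ is an equivalence relation on all minimal systems of all groups if and only if $A$ has the columns property with constant $1$.
\end{enumerate}
\end{cor}

\section{The group of a pattern}\label{sec:group}

For a pattern $H$ on $J$, let $E_H$ be its closure in $(\beta G)^J$, and let $\Gamma_H=E_H\cap\GG^J$.

\begin{lem}\label{lem:group}
Let $(G,X)$ be minimal and $x\in X$.
\begin{enumerate}
\item $E_H$ is a semigroup containing all constants, and $\Gamma_H=u^JE_Hu^J$ is a subgroup of $\GG^J$.
\item $C_H(X)=\overline{Hx^J}=E_Hx^J$, and $(H,C_H(X))$ is minimal. If $x\in uX$, then $C_H(X)\cap(uX)^J=\Gamma_Hx^J$.
\item $C_H(M)=E_H\cap M^J$.
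\item For $S\subset J$, the projections of $E_H$, $\Gamma_H$ and $C_H(X)$ are $E_{H_S}$, $\Gamma_{H_S}$ and $C_{H_S}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Right multiplications, and left multiplications by elements of $G^J$, are continuous. So $E_H$ is a semigroup, and only the existence of inverses needs proof. Let $\gamma\in\Gamma_H$. The compact semigroup $E_H\gamma\subset M^J$ contains an idempotent $p\gamma$ with $p\in E_H$. Its coordinates are idempotents of $M$, so $u^Jp\gamma=u^J$. Hence $u^Jpu^J$ is the inverse of $\gamma$.

(2) The set $\overline{Hx^J}=E_Hx^J$ is closed and $H$-invariant, and contains all constants. It therefore equals $C_H(X)$. Let $x\in uX$ and $c=px^J$ with $p\in E_H$. Then $u^Jc=\gamma x^J$, where $\gamma=u^Jpu^J$. This gives the last assertion. It also gives $x^J=\gamma^{-1}u^Jc\in\overline{Hc}$, which proves minimality.

(3) follows from (2) with $x=u$, and (4) follows from compactness and (1).
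\end{proof}

\begin{lem}\label{lem:sharp}
An element $g\in G^J$ lies in $H^\sharp$ if and only if $gm^J\in C_H(M)$ for all $m\in M$.
\end{lem}

\begin{proof}
Let $g\in H^\sharp$ and let $V$ be a neighborhood of $m$. The set $\{t: tm\in V\}$ is syndetic, so some $h\in H$ satisfies $h_jm\in g_jV$ for all $j$. Thus $gm^J\in C_H(M)$.

Conversely, let $B$ be syndetic. Finitely many translates of the clopen set $\overline B$ cover $\beta G$, so there is $m\in M\cap\overline B$. The neighborhood $\prod_j g_j\overline B$ of $gm^J\in E_H$ meets $H$. Hence $g^{-1}H$ meets $B^J$.
\end{proof}

\begin{lem}\label{lem:uX}
For every pattern $H$ on $I$ and every minimal $(G,X)$, the restriction of $\RR_H(X)$ to $uX$ is an equivalence relation.
\end{lem}

\begin{proof}
The group $\Gamma^0=\{\gamma\in\Gamma_H:\gamma_0=u\}$ acts on $(uX)^n$ through the coordinates $1,\dots,n$. It suffices to show that $x,y\in uX$ are related exactly when $(x,\dots,x)$ and $(y,\dots,y)$ lie in one $\Gamma^0$-orbit.

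By Lemma \ref{lem:group}(2), they are related exactly when $\gamma x^I=(x,y,\dots,y)$ for some $\gamma\in\Gamma_H$. In that case $\gamma_0x=x$, so we may replace $\gamma$ by $\gamma(\gamma_0^{-1})^I\in\Gamma^0$.
\end{proof}

\begin{cor}\label{cor:deg}
If $H$ is degenerate and $X$ is minimal, then $\RR_H(X)$ is an equivalence relation.
\end{cor}

\begin{proof}
Let $N=N_{i0}$ be finite. Then $(x,y)\in\RR_H(X)$ implies $y\in Nx$. The centralizer of $N$ has finite index, so $u$ lies in its closure and commutes with $N$ on $X$. Given $(x,y),(y,z)\in\RR_H(X)$, choose $u$ with $ux=x$. Then $x,y,z\in uX$, and Lemma \ref{lem:uX} gives symmetry and transitivity.
\end{proof}

\section{$\RR_H(X)$ is an equivalence relation under the columns condition}\label{sec:equiv}

To pass from $uX$ to $X$ we need the following property:
\begin{equation}\label{eq:star}
(v,w,\dots,w)\in E_H\quad\text{for all idempotents }v,w\in M.
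\end{equation}

\begin{prop}\label{prop:star}
Assume \eqref{eq:star} for every $M$, and let $X$ be minimal. Then
\begin{equation}\label{eq:reduce}
(x,y)\in\RR_H(X)\iff(ux,uy)\in\RR_H(X).
\end{equation}
Moreover $\RR_H(X)$ is an equivalence relation containing $\PP(X)$, and the quotient is distal.
\end{prop}

\begin{proof}
The forward implication holds because $\RR_H(X)$ is closed and invariant. For the converse, choose idempotents $v,w\in M$ with $vx=x$ and $wy=y$. Since $vu=v$ and $wu=w$, the element $(v,w,\dots,w)\in E_H$ maps $(ux,uy,\dots,uy)$ to $(x,y,\dots,y)$.

By \eqref{eq:reduce} and Lemma \ref{lem:uX}, $\RR_H(X)$ is an equivalence relation containing every pair with $ux=uy$. In particular it contains the pairs $(x,ux)$, so $u$ acts trivially on the quotient. As $M$ and $u$ are arbitrary, $\PP(X)\subset\RR_H(X)$ and the quotient is distal.
\end{proof}

\begin{prop}\label{prop:blocks}
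Let $S_1,\dots,S_r$ be an ordered partition of $\{1,\dots,n\}$ and let $G^0$ have finite index. Suppose that $C_k=C_{H_{J_k}}(M)$ is invariant under $[g]_{S_k}$ for all $g\in G^0$ and all $k$. Then \eqref{eq:star} holds.
\end{prop}

\begin{proof}
Put $J_{r+1}=\{0\}$ and $C_{r+1}=M$. We prove $(v,w,\dots,w)\in C_k$ by downward induction, the case $k=r+1$ being trivial.

Extend the point $(v,w,\dots,w)\in C_{k+1}$ to some $c\in C_k$. Apply $[g]_{S_k}$ and let $g\to w$ inside $G^0$. We obtain $c'\in C_k$ with $c'_i=wc_i$ on $S_k$ and $c'_i=c_i$ elsewhere. The element $\gamma=u^{J_k}c'$ of $\Gamma_{H_{J_k}}$ equals $uc_i$ on $S_k$ and $u$ elsewhere. By Lemma \ref{lem:group}, $c'\gamma^{-1}\in C_k$. Outside $S_k$ this point agrees with $c$. For $i\in S_k$ its coordinate is
\[
wc_i(uc_i)^{-1}=w(uc_i)(uc_i)^{-1}=w .\qedhere
\]
\end{proof}

Under the columns condition, $[g]_{S_k}$ belongs to $H_{J_k}$ and so preserves $C_k$. We have proved the following, which by Example \ref{ex:cube} contains \cite[Theorem 3.8]{GGY}.

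\begin{cor}\label{cor:strict}
Theorem \ref{thm:A} holds for patterns satisfying the columns condition.
\end{cor}

\section{The weak columns condition}\label{sec:weak}

In this section $H$ is a pattern on $J=S\sqcup T$, where $S$ and $T$ are nonempty. The next proposition is used in both directions of Theorem \ref{thm:B}.

\begin{prop}\label{prop:split}
The following are equivalent.
\begin{enumerate}
\item[(a)] The set $\{m\in M:(m^S,u^T)\in C_H(M)\}$ has nonempty interior in $M$.
\item[(b)] $[g]_S\,C_H(M)=C_H(M)$ for all $g$ in some finite index subgroup of $G$.
\item[(c)] $[g]_S\in H^\sharp$ for all $g$ in some finite index subgroup of $G$.
\end{enumerate}
They imply that
\begin{equation}\label{eq:cross}
N_{ij}\text{ has finite index for all }i\in S,\ j\in T.
\end{equation}
\end{prop}

When these conditions hold we say that $H$ \textbf{splits along} $S$. Since $[g]_T=g^J[g^{-1}]_S$, condition (b) shows that $H$ then splits along $T$ as well.

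\subsection{Two lemmas}

Both lemmas assume \eqref{eq:cross}. Enumerate $S\times T$ as $(i_k,j_k)$, $1\le k\le m$, and put
\[
L_k=K_{i_k}K_{j_k}=\{h\in H: h_{i_k}\in N_{i_kj_k}\}.
\]
This is a normal subgroup of finite index in $H$. Observe that
\begin{equation}\label{eq:cover}
\text{a subset of $J$ meeting every $\{i_k,j_k\}$ contains $S$ or contains $T$.}
\end{equation}

\begin{lem}\label{lem:distal}
The system $(H_T,C_{H_T}(M))$ has a distal factor $Z_T$ with the following property. If $\gamma\in\Gamma_{H_T}$ and $u^T$ have the same image in $Z_T$, then $(u^S,\gamma)\in\Gamma_H$.
\end{lem}

\begin{proof}
The group $H$ acts minimally on $Y=C_{H_T}(M)$ through $H_T$. Let $Q=Q_H(L_1,\dots,L_m)$. By Corollary \ref{cor:strict}, applied with $H$ as the acting group, $Z_T=Y/\RR_Q(Y)$ is a distal system.

Let $\Omega=\{0,1,2\}^m$. Let $\widetilde Q\le H^\Omega$ be generated by the constants, the elements $[h]_{\{\omega_k\ge1\}}$ with $h\in K_{i_k}$, and the elements $[h]_{\{\omega_k=2\}}$ with $h\in K_{j_k}$. This is a pattern in $G$ on $J\times\Omega$, and its restriction to the vertices $\{0,2\}^m$ is a copy of $Q$. View each $\delta\in\Gamma_{\widetilde Q}$ as a map $\Omega\to\Gamma_H$. Let $\rho_k,\rho_k':\Omega\to\Omega$ replace $\omega_k$ by $2$ and by $\max(\omega_k,1)$ respectively. The following facts are checked on generators and pass to the closure.
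\begin{itemize}
\item[(i)] Changing $\omega_k$ from $0$ to $1$ does not change $\delta(\omega)_{i_k}$. Changing it from $1$ to $2$ does not change $\delta(\omega)_{j_k}$.
\item[(ii)] $\delta\circ\rho_k$ and $\delta\circ\rho'_k$ belong to $\Gamma_{\widetilde Q}$.
\end{itemize}

Suppose $(\gamma,u^T)\in\RR_Q(Y)$. The set $C_Q(Y)$ is the projection of $C_{\widetilde Q}(M)$ to the coordinates $T\times\{0,2\}^m$. Lift $(\gamma,u^T,\dots,u^T)$ and multiply on the left by $u$. This gives $\delta\in\Gamma_{\widetilde Q}$ whose $T$-part is $\gamma$ at the origin and $u^T$ at the other points of $\{0,2\}^m$.

For $k=1,\dots,m$ in turn, replace $\delta$ by $\delta\,(\delta\circ\rho_k)^{-1}$. This does not change the $T$-part on $\{0,2\}^m$. At the end $\delta$ is \emph{normalized}, meaning that $\delta(\omega)=u^J$ whenever some $\omega_k$ equals $2$.

Say that $\delta$ is \emph{trivial at} $i\in J$ if $\delta(\omega)_i=u$ for all $\omega$. Given a normalized $\delta$ and an index $k$, write $\delta=\delta'\delta''$ with $\delta''=\delta\circ\rho'_k$. Both factors are normalized, and both are trivial at every index at which $\delta$ is. By (i), $\delta'$ is trivial at $i_k$ and $\delta''$ is trivial at $j_k$. Doing this for $k=1,\dots,m$ writes $\delta$ as a product of $2^m$ elements of $\Gamma_{\widetilde Q}$. By \eqref{eq:cover}, each is trivial on all of $S$ or on all of $T$. Discard the factors which are trivial on $T$, and evaluate the remaining product at the origin. The result is $(u^S,\gamma)\in\Gamma_H$.
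\end{proof}

\begin{lem}\label{lem:subnormal}
If $H\le H'\le H_S\times H_T$ and $\Gamma_{H'}=\Gamma_H$, then $C_{H'}(M)=C_H(M)$.
\end{lem}

\begin{proof}
Let $G^1=\bigcap_kN_{i_kj_k}$ and $L=H\cap(G^1)^J$. Then $L$ is normal of finite index in $H$, and $L\subset L_k$ for all $k$. Commutators of normal subgroups distribute over products. Hence $L_{(m)}\subset[L_1,\dots,L_m]$ lies in the product of the groups
\[
[K_{a_1},\dots,K_{a_m}]\subset K_{a_1}\cap\dots\cap K_{a_m},\qquad a_k\in\{i_k,j_k\}.
\]
By \eqref{eq:cover}, each of these is trivial on $S$ or on $T$. So for $h\in L_{(m)}$, both $(h|_S,e^T)$ and $(e^S,h|_T)$ lie in $H$, and hence in $L$. Thus $L$ contains $(L_S\times L_T)_{(m)}$, and is subnormal in $L_S\times L_T$. The latter group is normal in $H_S\times H_T$. It follows that $L$ is subnormal in $H'$.

In a minimal system the minimal points of a normal subgroup form a nonempty invariant set, so they are dense. Descending along a subnormal series, we see that the $L$-minimal points are dense in $C_{H'}(M)$. They are $H$-minimal, since $L$ is normal of finite index in $H$. If $c$ is such a point, the minimal set $\overline{Hc}$ contains $u^Jc\in\Gamma_{H'}=\Gamma_H\subset C_H(M)$. Therefore $c\in C_H(M)$.
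\end{proof}

\subsection{Proofs of Proposition \ref{prop:split} and Theorem \ref{thm:A}}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By Lemma \ref{lem:sharp}, (b) implies (c). If (c) holds for a subgroup $G^0$, the set in (a) contains $\overline{G^0u}$. Finitely many translates of this closed set cover $M$, so (a) holds.

Assume (a). Then $B=\{g\in G:[g]_Su^J\in E_H\}$ is syndetic. Let $i\in S$ and $j\in T$. The $i$-th and $j$-th coordinates of any element of $E_H$ have the same image in $\beta(G/N_{ij})$. Since $G/N_{ij}$ acts freely there, $B\subset N_{ij}$. This proves \eqref{eq:cross}.

Let $Z_T$ be given by Lemma \ref{lem:distal}, and define $Z_S$ symmetrically. The pattern $\Pi=H_S\times H_T$ acts distally on $Z=Z_S\times Z_T$, which is a factor of $C_\Pi(M)$. Left multiplication on $C_\Pi(M)$ induces a continuous homomorphism $\theta:E_\Pi\to Z^Z$. By distality, the idempotent $\theta(u^J)$ is the identity. So $\theta(E_H)=\theta(\Gamma_H)$ is a group, and it is closed in $Z^Z$. Applying Lemma \ref{lem:distal} on both sides gives
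\begin{equation}\label{eq:ker}
\ker(\theta|_{\Gamma_\Pi})\subset\Gamma_H .
\end{equation}

The subgroup $G^0=\{g:\theta([g]_S)\in\theta(\Gamma_H)\}$ contains $B$, so it has finite index. Let $H'\le\Pi$ be generated by $H$ and the elements $[g]_S$, $g\in G^0$. Then $\theta(E_{H'})\subset\theta(\Gamma_H)$, and \eqref{eq:ker} gives $\Gamma_{H'}=\Gamma_H$. By Lemma \ref{lem:subnormal}, $C_H(M)$ is $H'$-invariant. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The weak columns condition says that $H_{J_k}$ splits along $S_k$ for every $k$. By Proposition \ref{prop:split}(b), the hypothesis of Proposition \ref{prop:blocks} holds for every $M$. Now apply Proposition \ref{prop:star}.
\end{proof}

\section{The order of the quotient}\label{sec:order}

\begin{lem}\label{lem:one}
Let $H$ be a pattern on $I$, let $I\setminus\{i\}=S_1\cup\dots\cup S_r$, and let $G^0$ be normal in $G$. Suppose that for each $k$ and each $g\in G^0$, some $h\in H$ has $h_i=g$ and equals $e$ on $S_k$. Let $Q=Q_G(G^0,\dots,G^0)$, with $r$ entries. If $X$ is minimal, $x,y\in uX$ and $(x,y)\in\RR_Q(X)$, then there is $\gamma\in\Gamma_H$ with $\gamma_iy=x$ and $\gamma_j=u$ for all $j\ne i$.
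\end{lem}

\begin{proof}
Let $\widetilde Q=Q_H(\bigcap_{j\in S_1}K_j,\dots,\bigcap_{j\in S_r}K_j)$, viewed as a pattern in $G$ on $I\times\{0,1\}^r$. Its projection to $\{i\}\times\{0,1\}^r$ contains $Q$. By Lemma \ref{lem:group}, some $\delta\in\Gamma_{\widetilde Q}$ satisfies $\delta(0)_iy=x$ and $\delta(\omega)_iy=y$ for $\omega\ne0$.

Let $\rho_k$ replace $\omega_k$ by $1$. For $k=1,\dots,r$ in turn, replace $\delta$ by $\delta\,(\delta\circ\rho_k)^{-1}$. The equations above persist, and at the end $\delta(\omega)=u^I$ for all $\omega\neq0$. For $j\in S_k$, the coordinate $\delta(\omega)_j$ does not depend on $\omega_k$, so $\delta(0)_j=u$. Take $\gamma=\delta(0)$.
\end{proof}

\begin{prop}
Let $H$ satisfy the columns condition with $r$ blocks and a normal subgroup $G^0$. If $X$ is minimal and $X'\subset X$ is $G^0$-minimal, then $\RR_H(X)$ contains the relation $\NRP^{[r-1]}$ of $(G^0,X')$. Under the weak columns condition the same holds with $r=n$ and the finite index subgroup $G^0=\bigcap_jN_{j0}$.
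\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:one} with $i=0$. In the first case, if $h\in H$ restricts to $[g]_{S_k}$ on $J_k$, then $g^Ih^{-1}$ is the required element. In the second case use singletons; the index of $G^0$ is finite by \eqref{eq:cross}.

A pair $(x,y)$ in the stated relation lies in $\RR_Q(X)$, and so does $(ux,uy)$. The lemma gives $(ux,uy)\in\RR_H(X)$, and \eqref{eq:reduce} applies.
\end{proof}

\begin{rem}\label{rem:lift}
The relations $\RR_H$ need not be among the $\NRP^{[d]}$. For the partition regular equation $f_1+f_2+f_3=f_4$ and an irrational rotation of $X=\mathbb R/\Z$, we have $C_H(X)=\{c:c_1+c_2+c_3-c_4=2c_0\}$. Hence $\RR_H(X)=\{(x,y):2x=2y\}$. The quotient is again an irrational rotation, so its relation $\RR_H$ is nontrivial. Thus the lifting theorem \cite[Theorem 6.1]{GGY} does not extend to all patterns in Theorem \ref{thm:A}.
\end{rem}

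\section{A minimal system on which $\RR_H$ is not transitive}\label{sec:converse}

We now prove Theorem \ref{thm:B}. The degenerate case is Corollary \ref{cor:deg}, and (1) implies (2) by Theorem \ref{thm:A}. Two idempotents $v,w\in M$ are proximal in $M$, since $uv=uw$. So (2) implies \eqref{eq:star}, and hence (3). Trivially (3) implies (4).

For the rest of the section, $G$ is countable, and $H$ is nondegenerate and fails the weak columns condition. We show that (4) fails.

\subsection{The base system}

Call $(S,J)$ \textbf{bad} if $\emptyset\ne S\subsetneq J\subset I$ and $H_J$ does not split along $S$.

\begin{lem}\label{lem:base}
There are a minimal system $(G,Y)$ on a Cantor set and a point $y_0\in Y$ with trivial stabilizer, with the following property. For every nonempty clopen $V\subset Y$ there are a nonempty clopen $V'\subset V$ and a clopen $O\ni y_0$ such that
\[
C_{H_J}(Y)\cap\big((V')^S\times O^{J\setminus S}\big)=\emptyset\quad\text{for all bad }(S,J).
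\]
\end{lem}

\begin{proof}
The pointed system $(M,u)$ has this property. For one bad pair it follows from the failure of Proposition \ref{prop:split}(a), and the finitely many bad pairs can be treated in turn.

Since $G$ is countable, there is a countable $G$-invariant algebra of clopen subsets of $M$ which separates $u$ from each $gu$, $g\ne e$, and which contains suitable $V'$ and $O$ for each of its nonempty members $V$. Let $Y$ be its Stone space and let $y_0$ be the image of $u$. By nondegeneracy $G$ is infinite. So $Y$ is infinite and, being minimal, has no isolated points.
\end{proof}

By induction, choose clopen neighborhoods $O_1\supset O_2\supset\cdots$ shrinking to $y_0$, and nonempty clopen sets $V_k\subset O_k\setminus O_{k+1}$, such that
\begin{equation}\label{eq:sep}
C_{H_J}(Y)\cap\big(V_k^S\times O_{k+1}^{J\setminus S}\big)=\emptyset\quad\text{for all bad }(S,J).
\end{equation}

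\begin{lem}\label{lem:noconf}
No $c\in C_H(Y)$ has $c_0\in\bigcup_{k\text{ odd}}V_k$ and $c_1,\dots,c_n\in\bigcup_{k\text{ even}}V_k$.
\end{lem}

\begin{proof}
Suppose that $c$ is such a point, with $c_i\in V_{\kappa(i)}$. Let $k_1<\dots<k_s$ be the values of $\kappa$ smaller than $\kappa(0)$, where possibly $s=0$. Put $S_l=\kappa^{-1}(k_l)$ and $J_l=\{i:\kappa(i)\ge k_l\}$. By \eqref{eq:sep}, $H_{J_l}$ splits along $S_l$.

Let $J_{s+1}=\{i:\kappa(i)\ge\kappa(0)\}$ and $S_{s+1}=J_{s+1}\setminus\{0\}$. By parity, $\kappa>\kappa(0)$ on $S_{s+1}$. If $S_{s+1}$ is nonempty, \eqref{eq:sep} shows that $H_{J_{s+1}}$ splits along $\{0\}$, and hence along $S_{s+1}$. So the nonempty sets $S_l$ witness the weak columns condition, a contradiction.
\end{proof}

\begin{lem}\label{lem:distinct}
For $i\ge1$, the closed set $\{c\in C_H(Y):c_i=c_0\}$ is nowhere dense in $C_H(Y)$.
\end{lem}

\begin{proof}
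Otherwise, by minimality, its translates by some finite set $F\subset H$ cover $C_H(Y)$. Let $h\in K_0$. Applying this to $hy_0^I$ gives $f\in F$ with $f_i^{-1}h_iy_0=f_0^{-1}y_0$, that is, $h_i=f_if_0^{-1}$. Then $N_{i0}$ is finite, a contradiction.
\end{proof}

\subsection{Splitting an orbit}

Let $Y'=Y\setminus Gy_0$ and fix $y_*\in Y'$. The orbit $Hy_*^I$ is dense in $C_H(Y)$, and $C_H(Y)\cap V_k^I$ is relatively open and nonempty. By Lemma \ref{lem:distinct} there are $h^k\in H$ such that $c^k=h^ky_*^I$ lies in $V_k^I$ and $c^k_i\ne c^k_0$ for all $i\ge1$. Choose a clopen set $V_k'\subset V_k$ containing $c_0^k$ and no other coordinate of $c^k$. Put
\[
U_1=\bigcup_{k\text{ odd}}V_k',\qquad U_3=\bigcup_{k\text{ even}}(V_k\setminus V_k'),\qquad U_2=Y\setminus(\{y_0\}\cup U_1\cup U_3).
\]
Then $c^k\in U_1\times U_2^n$ for odd $k$, and $c^k\in U_2\times U_3^n$ for even $k$. The sets $V_k$ accumulate only at $y_0$. So the function $\varphi$ equal to $a$ on $U_a$ is continuous on $Y\setminus\{y_0\}$.

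Let $G$ act on $\{1,2,3\}^G$ by $(g\xi)(t)=\xi(tg)$. For $y\in Y'$ put $\hat y=(y,(\varphi(ty))_{t\in G})$. This map is equivariant. Let $X$ be the closure of its image in $Y\times\{1,2,3\}^G$. The only point of $X$ above $y\in Y'$ is $\hat y$. Every nonempty closed invariant subset of $X$ projects onto $Y$, and so contains all the points $\hat y$. Hence $X$ is minimal.

For $a\in\{1,2,3\}$ let $x_a=(y_0,\xi_a)$, where $\xi_a(e)=a$ and $\xi_a(t)=\varphi(ty_0)$ for $t\ne e$. If $y\to y_0$ inside $U_a\cap Y'$, then $\hat y\to x_a$. Therefore $h^k\hat y_*^I$ tends to $(x_1,x_2,\dots,x_2)$ along odd $k$, and to $(x_2,x_3,\dots,x_3)$ along even $k$. This shows that
\[
(x_1,x_2),\ (x_2,x_3)\in\RR_H(X).
\]
If $(x_1,x_3)\in\RR_H(X)$, then $(x_1,x_3,\dots,x_3)$ is a limit of points $h\hat y_*^I$. Reading the symbols at $e$, we find $h\in H$ with $hy_*^I\in U_1\times U_3^n$. This contradicts Lemma \ref{lem:noconf}, and Theorem \ref{thm:B} is proved. \qed

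\begin{rem}
For $G=\Z$, the dyadic odometer with $y_0=0$ satisfies Lemma \ref{lem:base}. Indeed, for a bad pair there is an integer vector $\lambda$ orthogonal to $H_J$ with $\sum_{i\in S}\lambda_i\ne0$. So $(y^S,0^{J\setminus S})\in C_{H_J}(Y)$ forces $y=0$. Thus $X$ can be taken to be an almost one-to-one extension of the dyadic odometer.
\end{rem}

\section{The relation between the two columns conditions}\label{sec:compare}

\subsection{Groups for which they agree}

We show that $(H_J)^\sharp=H_J$ for all $J\subset I$ in the three cases of Theorem \ref{thm:C}. For abelian groups this is close to the known criterion for inhomogeneous partition regularity; see \cite{LR}.

Let $g\in G^J\setminus H_J$. It suffices to find a homomorphism $\pi$ from $G$ to a compact group such that $\pi^J(g)\notin\overline{\pi^J(H_J)}$. The preimage $B$ of a small neighborhood of the unit is then syndetic, and $gB^J$ misses $H_J$.

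If $G$ is abelian, take a character of $G^J$ which is trivial on $H_J$ but not at $g$, and let $\pi$ be the tuple of its components. If $G$ is virtually polycyclic, then so is $G^J$. By Mal'cev's theorem \cite{Ma} every subgroup of $G^J$ is closed in the profinite topology, so a finite quotient of $G$ works.

In the third case let $G^1=\bigcap_{i\ne j}N_{ij}$ and $N=G^1_{(n)}$. The iterated commutator of the $n$ groups $K_j$, $j\ne i$, is supported on the coordinate $i$, where it contains $N$. So $N^I\subset H$, and we may pass to $G/N$. This group is finitely generated and virtually nilpotent, so the second case applies.

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
For $G=\Z$, the pattern $H_A$ is nondegenerate, and the columns condition with $G^0=c\Z$ is the columns property with constant $c$. So (1) follows from Theorem \ref{thm:B} and Rado's theorem.

The columns property with constant $1$ gives the columns condition in every group, with $G^0=G$. For the converse in (2), let $G$ be free abelian with basis $e_1,e_2,\dots$. By Theorem \ref{thm:B} and the above, $H_A$ satisfies the columns condition. The subgroup $G^0$ contains some $e_p-e_q$ with $p\ne q$. The $p$-th coordinates of the corresponding solutions are integer solutions with constant $1$.
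\end{proof}

\subsection{A nilpotent group for which they differ}

We use the following part of \cite[Corollary 7.4 and Theorem 7.17]{GGY}. Let $Y$ be a metrizable minimal system and $X=Y/\NRP^{[2]}(Y)$. Then a compact abelian group acts freely on $X$ by automorphisms, and the quotient is a minimal rotation on a compact abelian group.

\subsubsection*{The pattern}
Let $\K=\F_2(s,t)$ and let $\K'$ be its subfield of squares, over which $1,s,t,st$ is a basis. Let $\ell$ be the quotient map from $\K$ to the infinite $\F_2$-vector space $D=\K/(\K'+s\K'+t\K')$. For $v=(a,y,y')\in\K^3$ put
\[
(\lambda_1v,\dots,\lambda_6v)=(y,\ y+a,\ y+sa,\ y',\ y'+a,\ y'+ta).
\]
Let $(c_1,c_2,c_3)=(s+s^2)^{-1}(1+s,s,1)$, and define $(c_4,c_5,c_6)$ in the same way from $t$. If $\tilde v$ has first coordinate $\tilde a$, then
\begin{equation}\label{eq:conic}
\sum_{i\le3}c_i\,\lambda_iv\,\lambda_i\tilde v=a\tilde a=\sum_{i\ge4}c_i\,\lambda_iv\,\lambda_i\tilde v .
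\end{equation}

The maps $\omega_i(x,y)=\ell(c_ixy)$ are alternating, because $c_i$ lies in $\K'+s\K'$ or in $\K'+t\K'$. Using an ordered basis, choose $\F_2$-bilinear maps $b_i:\K\times\K\to D$ with $b_i(x,y)+b_i(y,x)=\omega_i(x,y)$. By \eqref{eq:conic}, $q(v)=\sum_ib_i(\lambda_iv,\lambda_iv)$ is additive. Now $\lambda_1,\lambda_2,\lambda_4$ are coordinates on $\K^3$, and every additive map $\K\to D$ is the diagonal of a symmetric bilinear map. After adding symmetric maps to $b_1,b_2,b_4$, we may therefore assume that $q=0$.

Let $G_i=\K\times D$ with the product $(x,z)(x',z')=(x+x',z+z'+b_i(x,x'))$. Its commutator subgroup is the central subgroup $D$. Let $G\le\prod_{i=1}^6G_i$ consist of the tuples lying over $(\lambda_iv)_i$ for some $v\in\K^3$, and let $\pi_i:G\to G_i$ be the projections. The group $G$ is countable and two-step nilpotent.

Let $D_0=\{z\in D^6:\sum z_i=0\}$. Since $q=0$, the group $G/D_0$ has exponent $2$. So $z\mapsto\sum z_i$ extends from $D^6$ to a homomorphism $\pi_0:G\to D$. Put $I=\{0,\dots,6\}$, $W_i=\ker\pi_i$, and
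\[
H=\{(pw_i)_{i\in I}: p\in G,\ w_i\in W_i\}.
\]
This pattern is nondegenerate, as each $W_i$ is infinite. Note that $W_0$ maps onto $\K^3$.

For each $i\ge1$, the other five forms fall into three \emph{classes}, none of which has $\lambda_i$ in its span. For $i=1$ the classes are $\{2\},\{3\},\{4,5,6\}$, and the other cases are alike. Given $g\in G$ and a class, there is thus $p\in gW_i$ which lies in $W_j$ for all $j$ in the class. Changing the central part of a remaining coordinate puts $p$ in $W_0$ too. Adding the index $0$ to one class, we conclude that Lemma \ref{lem:one} applies at every $i\ge1$, with $r=3$ and $G^0=G$.

\subsubsection*{The columns condition fails}
Suppose that $[g]_{S_1}\in H$ for all $g$ in a finite index subgroup. If $S_1=\{1,\dots,6\}$, this subgroup lies in $W_0$, which is impossible.

Otherwise, consider the $v$ for which $(\lambda_iv)_i$, with the entries outside $S_1$ replaced by $0$, is again of the form $(\lambda_i\tilde v)_i$. They form a $\K$-subspace of finite index, hence all of $\K^3$. Taking $v=(0,1,0)$ and $v=(0,0,1)$ shows that $S_1$ is $\{1,2,3\}$ or $\{4,5,6\}$. Then $v=(1,0,0)$ contradicts $\lambda_1+\lambda_2=\lambda_4+\lambda_5$.

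\subsubsection*{An obstruction}
For $\F_2$-bilinear forms $\K\times\K\to\F_2$, write $\equiv$ for equality modulo forms of finite rank. A form which vanishes on a product of two finite index subgroups has finite rank.

\begin{lem}\label{lem:forms}
Let $\xi:D\to\F_2$ be linear and nonzero. There are no bilinear forms $\beta_1,\dots,\beta_6$ on $\K$ such that $\beta_i(x,y)+\beta_i(y,x)\equiv\xi\omega_i(x,y)$ for all $i$, and $\sum_i\beta_i(\lambda_iv,\lambda_i\tilde v)=0$ for all $v,\tilde v$ in a finite index subgroup of $\K^3$.
\end{lem}

\begin{proof}
Suppose that they exist. Put $(\sigma\beta)(x,y)=\beta(sx,y)+\beta(x,sy)$, and define $\tau$ in the same way from $t$. Taking $v,\tilde v$ to be $(a,0,0)$ and $(0,y,0)$, in both orders, gives
\[
\beta_3(sx,y)\equiv\beta_2(x,y)\equiv\beta_3(x,sy).
\]
So $\sigma\beta_2\equiv\sigma\beta_3\equiv0$. Likewise $\tau\beta_5\equiv\tau\beta_6\equiv0$. Taking $v=(x,0,0)$ and $\tilde v=(y,0,0)$ gives
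\[
\beta(x,y):=\beta_2(x,y)+\beta_3(sx,sy)\equiv\beta_5(x,y)+\beta_6(tx,ty).
\]
Thus $\sigma\beta$ and $\tau\beta$ have finite rank. Also $\beta(x,y)+\beta(y,x)\equiv\xi\ell(xy)$, since $c_2+s^2c_3=1$.

The $\F_2$-dual $\K^\vee$ is a $\K$-vector space. So the space $\K^\vee\otimes_{\F_2}\K^\vee$ of finite rank forms is a free module over $\K\otimes_{\F_2}\K$. This ring is a localization of $\F_2[s,t,s',t']$, and $\sigma,\tau$ act as the non-associate primes $s+s'$ and $t+t'$. From $\tau(\sigma\beta)=\sigma(\tau\beta)$ and unique factorization, we obtain a finite rank form $E$ with $\sigma\beta=\sigma E$ and $\tau\beta=\tau E$.

Then $\beta'=\beta+E$ satisfies $\beta'(\kappa x,y)=\beta'(x,\kappa y)$ for $\kappa=s,t$, and hence for all $\kappa\in\K$. So $\beta'(x,y)=\beta'(1,xy)$ is symmetric, and $\xi\ell(xy)$ has finite rank. But this form is nondegenerate and $\K$ is infinite.
\end{proof}

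\subsubsection*{The weak columns condition holds}

\begin{lem}\label{lem:joining}
For $i\in I$, let $Y_i$ be a metrizable minimal $G$-system on which $W_i$ acts trivially, and let $y_i\in uY_i$. Then the orbit closure $C$ of $(y_0,\dots,y_6)$ contains $(gy_0,y_1,\dots,y_6)$ for every $g\in G$.
\end{lem}

\begin{proof}
For $i\ge1$ let $X_i=Y_i/\NRP^{[2]}(Y_i)$, and let $x_i$ be the image of $y_i$. Let $A_i$ be the compact abelian group in the quoted result, and put $Z_i=X_i/A_i$. The action on $Z_i$ factors through $G_i/D=\K$. So the group $Z_i$ has exponent at most $2$ and is profinite. The central subgroup $D\le G_i$ acts on $X_i$ by automorphisms preserving the $A_i$-orbits. By minimality it acts through a homomorphism $D\to A_i$.

Let $C'$ be the image of $C$ in $Y_0\times\prod X_i$, and let $A\le\prod A_i$ be its stabilizer, a closed subgroup. Since $C'$ is minimal, the fibers of $C'\to Y_0\times\prod Z_i$ are $A$-orbits. We claim that $A$ contains the image of $D^6$.

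Suppose not. Then some character $(\eta_i)$ of $\prod A_i$ is trivial on $A$ and nontrivial on that image. As $D_0\subset W_0$, the image of $D_0$ lies in $A$. So all the $\eta_i$ induce the same character $(-1)^{\xi}$ of $D$, with $\xi\ne0$. By extending from the orbit $A_ix_i$ and averaging, choose continuous functions $f_i:X_i\to\mathbb C$ with $f_i(ax)=\eta_i(a)f_i(x)$ and $f_i(x_i)=1$. Then $|f_i|$ descends to $Z_i$, and $\prod f_i$ descends to the image of $C'$ in $Y_0\times\prod Z_i$.

Let $\varepsilon=1/100$. Recall that $W_0$ fixes $y_0$. By continuity there is a finite index subgroup $\K_0\le\K$ with two properties. First,
\[
\varphi_i(g)=\tfrac1{2\pi}\arg f_i(gx_i)\in\mathbb R/\Z
\]
is defined for all $g\in G_i$ lying over $\K_0$. Second, $\|\sum_i\varphi_i(\pi_ip)\|\le\varepsilon$ whenever $p\in W_0$ lies over $V=\{v:\lambda_iv\in\K_0\text{ for all }i\}$.

For $x,y\in\K_0$ with lifts $g,g'\in G_i$, put $\psi_i(x,y)=\varphi_i(gg')-\varphi_i(g)-\varphi_i(g')$. This does not depend on the lifts, and it vanishes if $x=0$ or $y=0$. Moreover, for $v,\tilde v\in V$,
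\begin{equation}\label{eq:psi}
\psi_i(x,y)-\psi_i(y,x)=\tfrac12\xi\omega_i(x,y),\qquad
\Big\|\sum_i\psi_i(\lambda_iv,\lambda_i\tilde v)\Big\|\le3\varepsilon .
\end{equation}

Fix $i$, and for $k=1,2,3$ take $v_k\in V$ annihilated by the forms of the $k$-th class. The expression
\[
\psi_j(\lambda_jv_1+\lambda_jv_2,\lambda_jv_3)-\psi_j(\lambda_jv_1,\lambda_jv_3)-\psi_j(\lambda_jv_2,\lambda_jv_3)
\]
vanishes for $j\ne i$. By \eqref{eq:psi}, it has norm at most $9\varepsilon$ for $j=i$. Each $\lambda_iv_k$ ranges over a finite index subgroup of $\K$, and the same argument applies to the second variable. So on some finite index subgroup $\K_1\le\K_0$, every $\psi_i$ is additive in each variable up to $9\varepsilon$.

Since $x+x=0$, it follows that $\psi_i(x,y)$ is within $5\varepsilon$ of $\frac12\beta_i(x,y)$ for a unique $\beta_i(x,y)\in\F_2$, when $x,y\in\K_1$. Replacing $\psi_i$ by $\frac12\beta_i$ in the additivity relations and in \eqref{eq:psi} gives errors of at most $33\varepsilon<\frac12$. These relations therefore become exact. Extending each $\beta_i$ bilinearly to $\K$ contradicts Lemma \ref{lem:forms}. The claim is proved.

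Every $g\in G$ acts on $Y_0$ as some $z\in D^6$. Apply $z$ to $(y_0,x_1,\dots,x_6)$, and undo its action on $\prod X_i$ by an element of $A$. This gives $(gy_0,x_1,\dots,x_6)\in C'$. Lift this point to $C$ and apply $u$, which fixes $gy_0$ because $G/W_0$ is abelian. We obtain $(gy_0,y_1',\dots,y_6')\in C$ with $y_i'\in uY_i$ and $(y_i,y_i')\in\NRP^{[2]}(Y_i)$.

Finally, $H$ preserves $C$, and hence so does $\Gamma_H$. By Lemma \ref{lem:one}, we can replace $y_i'$ by $y_i$, one coordinate at a time.
\end{proof}

Let $B\subset G$ be syndetic and let $g\in G$. Choose $m\in M\cap\overline B$, and take $u$ with $um=m$. The translates of the clopen set $M\cap\overline{W_iB}$ generate a metrizable factor $Y_i$ of $M$ on which $W_i$ acts trivially. Apply Lemma \ref{lem:joining} to the images of $m$. It gives $p\in G$ such that the ultrafilter $pm$ contains $gW_0B$ and $W_1B,\dots,W_6B$. These seven sets therefore have a common element, which means that $H$ meets $[g]_{\{0\}}B^I$.

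Thus $[g]_{\{0\}}\in H^\sharp$ for all $g\in G$, and so $[g]_{\{1,\dots,6\}}=g^I[g^{-1}]_{\{0\}}\in H^\sharp$. The weak columns condition holds with a single block. This completes the proof of Theorem \ref{thm:C}. \qed

\section{Open questions}\label{sec:open}

Countability is used in Theorem \ref{thm:B} only for the construction of Section \ref{sec:converse}.

\begin{question}
Does Theorem \ref{thm:B}, with the word ``metrizable'' removed, hold for uncountable groups?
\end{question}

\begin{question}
Do the two columns conditions agree for every pattern in a finitely generated group?
\end{question}

Remark \ref{rem:lift} shows that lifting is more restrictive than transitivity.

\begin{question}
For which patterns does every factor map $X\to Y$ of minimal systems send $\RR_H(X)$ onto $\RR_H(Y)$?
\end{question}

\end{document}
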